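\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}

\title[Diffusion phenomena via Cauchy's inequality]
{Diffusion phenomena for damped evolution equations via Cauchy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{damped wave equation, degenerate parabolic equation, diffusion
phenomenon, operator pencil, resolvent bounds}
\subjclass[2020]{35B40, 34G10, 47A10}

\begin{document}

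\begin{abstract}
Kr\'ol, Latushkin and Tomilov recently compared the equations
$u''+Bu'+Au=0$ and $Bv'+Av=0$ on a Banach space, for a bounded operator $B$
which may have a kernel and need not commute with $A$. Their central theorem
gives bounds of orders $|t|^{-1}$ and $|t|^{-2}$ for the inverse Fourier
transform of a difference of two resolvent expressions. We give a short proof
of the whole theorem, with one hypothesis removed. The proof computes no
derivative of a resolvent. It uses a Neumann series, Cauchy's inequality for
individual vectors, and one frequency cut-off. We then deduce their theorem on
the existence of diffusive profiles, by elementary arguments and without the
UMD assumption.
\end{abstract}

\maketitle

\section{Introduction}

Under friction, the rapid oscillations of a wave die out and the remaining
motion spreads like heat. The standard example is the pair
$u_{tt}+u_t-\Delta u=0$ and $v_t-\Delta v=0$ on $\R^n$. Its abstract form is
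\begin{gather}
u''+Bu'+Au=0,\qquad u(0)=x_0,\quad u'(0)=x_1,\tag{HE}\\
Bv'+Av=0,\qquad v(0)=y_0,\tag{PE}
\end{gather}
where $A$ is a linear operator on a complex Banach space $X$, the operator $B$
is bounded, and the data are matched by $x_1=By_0-Bx_0$. One speaks of the
\emph{diffusion phenomenon} if $\|u(t)-v(t)\|=o(\|v(t)\|)$ as $t\to\infty$.

Kr\'ol, Latushkin and Tomilov \cite{KLT} derived this phenomenon from resolvent
bounds. Their upper estimates for $u-v$ all come from one multiplier theorem,
\cite[Theorem~1.1]{KLT}. The purpose of this note is to give a short proof of
that theorem. We also shorten the passage from it to their diffusion theorem,
\cite[Theorem~1.5]{KLT}. No result of \cite{KLT} is used in the proofs.

\subsection{Literature and related works}

For $B=I$ and non-negative selfadjoint $A$, the difference $u-v$ was estimated
by Ikehata and Nishihara \cite{IN}, and Chill and Haraux \cite{CH} found the
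optimal order $t^{-1}$. Noncommuting selfadjoint coefficients were treated by
Radu, Todorova and Yordanov \cite{RTY} and by Nishiyama \cite{Ni}. Nishiyama
continues the resolvent across the imaginary axis, separates low and high
frequencies, and compares the two pencils by the resolvent identity. These
steps also appear below. His abstract theorem, however, requires a Hilbert
space and a strictly positive $B$.

In the generality considered here, the only earlier proof known to us is that
of \cite[Section~3]{KLT}. It verifies Mihlin conditions of orders two and three
and applies a dyadic kernel estimate. Near zero, the basic bounds come from a
Neumann series and Cauchy's formula in operator norm \cite[Lemma~3.2]{KLT}. The
bounds which depend on the data, at infinity and at zero, are obtained by
expanding the derivatives into products of noncommuting factors and estimating
these products one by one. That calculation is the longest part of the proof.

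Our tools are classical. The combination of Cauchy estimates, a cut-off and
integration by parts is familiar from quantified Tauberian theorems; see Chill
and Seifert \cite{CS}. The algebraic identities \eqref{eq:id} and
\eqref{eq:factor} below are the ones used in \cite{KLT}.

\subsection{Overview of the argument}

Two observations remove the calculation just described. First, if the Neumann
series is placed to the left of the resolvent, then the resolvent on a disc is
dominated by its value at the centre \emph{on each vector}. Thus every
assumption on the data passes to a disc, and Cauchy's inequality converts it
into bounds for all derivatives. Second, the Mihlin condition at infinity asks
for more than is needed. It suffices that the derivatives be integrable there,
and so they need not decay faster as their order grows. The three parts of the
theorem then become three cases of one estimate. This is carried out in
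Section~\ref{sec:mult}.

In Section~\ref{sec:diff} we pass to solutions. The Riemann--Lebesgue lemma
takes the place of the maximum principle of \cite[Subsection~4.6]{KLT}.
Splitting a vector into two parts replaces the phase space analysis of
\cite[Subsections~4.1 and~4.3]{KLT}, which is where the UMD property was used.

\smallskip
\noindent{\bf Notation.}
We put $\R_+=[0,\infty)$ and $A^{-1}(D)=\{x\in\Dom(A):Ax\in D\}$. The Laplace
transform is denoted by $\cL$. The Fourier transform $\cF$ acts on
$\cS'(\R;X)$, with $(\cF^{-1}f)(t)=\frac1{2\pi}\int_\R e^{ist}f(s)\ud s$ for
integrable $f$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the
operators, the data and the order of a derivative, but not on the variables
$s,\lambda,t,\delta$. An operator $G$ is \emph{sectorial} if
$(-\infty,0)\subset\rho(G)$ and $\sup_{\tau>0}\|\tau(\tau+G)^{-1}\|<\infty$.

\subsection{Formulations of the main results}

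Let $P(\lambda)=\lambda^2+\lambda B+A$ and $P_D(\lambda)=\lambda B+A$. On the
sets $\rho(P)$ and $\rho(P_D)$ where these pencils have bounded inverses, put
\[
R(\lambda)=P(\lambda)^{-1},\qquad R_D(\lambda)=P_D(\lambda)^{-1},\qquad
K(\lambda)=R_D(\lambda)B.
\]

\begin{hypothesis}\label{hyp1}
We have $i\R\setminus\{0\}\subset\rho(P)\cap\rho(P_D)$, and there are
$\theta\in[0,1]$ and $M>0$ such that
\[
|s|\,\|R(is)\|\le M,\qquad \min(|s|,|s|^\theta)\,\|K(is)\|\le M,\qquad s\ne0.
\]
\end{hypothesis}

In particular, $A$ is closed. For $x_0,y_0\in X$ the multiplier in question is
\[
m(s)=R(is)(isx_0+By_0)-K(is)y_0,\qquad s\neq0.
\]
It is bounded, as the proof of Theorem~\ref{thm:main} will show. The regularity
of the data is measured by the linear spaces
\begin{align*}
X_2&=\Big\{x\in X:\sup_{|s|\ge1}s^2\|R(is)x\|<\infty\Big\},\\
X_D^\gamma&=\Big\{y\in X:\sup_{|s|\ge1}|s|^\gamma\|K(is)y\|<\infty\Big\},
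\qquad\gamma\le1.
\end{align*}
We continue the second scale recursively by
\[
X_D^\gamma=A^{-1}\big(BX_D^{\gamma-1}\big),\qquad\gamma>1.
\]
The spaces $Y_D^\theta$, $Z_D^\theta$ and $\widetilde Z_D^\theta$, which are
defined case by case in \cite{KLT}, are then exactly $X_D^{2-2\theta}$,
$X_D^{2-3\theta}$ and $X_D^{3-3\theta}$. Hence the following statement is
\cite[Theorem~1.1]{KLT}, except that the assumption $y_0\in Z_D^\theta$ has
been dropped from part~(ii).

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp1}, and let
\begin{equation}\label{eq:data}
x_0\in\Dom(A),\qquad y_0\in X_D^{2-2\theta},\qquad Bx_0,\,By_0\in X_2.
\end{equation}
\begin{itemize}
\item[(i)] On $\R\setminus\{0\}$ the distribution $\cF^{-1}m$ is a continuous
function, and $\|(\cF^{-1}m)(t)\|\lesssim|t|^{-1}$ for $t\ne0$.
\item[(ii)] If also $x_0,By_0\in\Ran(A)$, then
$\|(\cF^{-1}m)(t)\|\lesssim t^{-2}$ for $t\neq0$.
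\item[(iii)] If, besides \eqref{eq:data},
\[
y_0\in X_D^{3-3\theta},\qquad Bx_0,\,By_0\in\Dom(A),\qquad
Ax_0,\,B^2x_0,\,B^2y_0\in X_2,
\]
then $\cF^{-1}m\in C^1(\R\setminus\{0\};X)$ and
$\|(\cF^{-1}m)'(t)\|\lesssim t^{-2}$ for $t\neq0$.
\end{itemize}
Furthermore, $\Dom(A)\subset X_2$. If $\theta\ge1/2$ and
$\sup_{|s|\ge1}\|R_D(is)\|<\infty$, then $\Dom(A)\subset X_D^1$, and
\eqref{eq:data} holds as soon as $x_0,y_0,Bx_0,By_0\in\Dom(A)$.
\end{theorem}

Functions $u,v\in C(\R_+;X)$ are \emph{mild solutions} of (HE) and (PE) if, for
$t\ge0$,
\begin{equation}\label{eq:mild}
\begin{aligned}
u(t)+B\int_0^tu(\tau)\ud\tau+A\int_0^t(t-\tau)u(\tau)\ud\tau
&=x_0+t(x_1+Bx_0),\\
Bv(t)+A\int_0^tv(\tau)\ud\tau&=By_0,
\end{aligned}
\end{equation}
where the integrals following $A$ are required to lie in $\Dom(A)$. The next
result is \cite[Theorem~1.2]{KLT}, without the assumption that the pencils are
invertible in the right half-plane.

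\begin{theorem}\label{thm:sol}
Assume Hypothesis~\ref{hyp1}. Let $x_0,y_0\in X$ and $x_1=By_0-Bx_0$, and let
$u$ and $v$ be polynomially bounded mild solutions of \emph{(HE)} and
\emph{(PE)}. Then $\cF^{-1}m$ is the extension of $u-v$ by zero to $\R$.
\end{theorem}

To produce solutions of (PE), one needs the bound for $K$ in a sector.

\begin{hypothesis}\label{hyp2}
We have $\theta\in(0,1]$, and there is $\phi\in(\pi/2,\pi)$ such that the
sector $\{\lambda\ne0:|\arg\lambda|<\phi\}$ lies in $\rho(P_D)$ and
$\min(|\lambda|,|\lambda|^\theta)\|K(\lambda)\|$ is bounded on it.
\end{hypothesis}

Put $D_1=A^{-1}(BX)$ and $D_2=A^{-1}(BD_1)\subset D_1$.

\begin{theorem}\label{thm:diff}
Assume Hypotheses~\ref{hyp1} and~\ref{hyp2}. Let $\omega\ge0$ be such that
$A+\omega$ is sectorial, and suppose that
\[
\Ran(B)\not\subset\Ran(A),\qquad
B(\Dom(A))\subset\Dom\big((A+\omega)^{1/2}\big).
\]
Let $r:\R_+\to\R_+$ be non-increasing, with $r(t)\to0$ and $tr(t)\to\infty$ as
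$t\to\infty$. Then there are $y_0\in D_2$ and a bounded mild solution $v$ of
\emph{(PE)} with the following property. For every $x_0\in\Dom(A)$, any
polynomially bounded mild solution $u$ of \emph{(HE)} with $x_1=By_0-Bx_0$
satisfies, for large $t$,
\[
\|u(t)-v(t)\|\lesssim t^{-1},\qquad \|v(t)\|\gtrsim r(t),\qquad
\|u(t)\|\gtrsim r(t),
\]
and $\|u(t)\|/\|v(t)\|\to1$ as $t\to\infty$.
\end{theorem}

In \cite[Theorem~1.5]{KLT} it is assumed in addition that $X$ is a UMD space
and that (HE) is well posed, with a polynomially bounded phase space semigroup.
The latter assumption provides the solution $u$; see Remark~\ref{rem:wp}. Thus
Theorem~\ref{thm:diff} contains that result. We do not revisit the
identification of the phase space, the refinements for $\theta=1$, or the
applications to the Dirichlet Laplacian given in \cite{KLT}.

\section{Proof of the multiplier theorem}\label{sec:mult}

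\subsection{Auxiliary lemmas}

Assume Hypothesis~\ref{hyp1}, and fix $c\in(0,1/2]$ with
$cM(3+\|B\|)\le1/2$. For $s\neq0$ consider the discs
\[
U_s=\{\lambda:|\lambda-is|\le c\min(|s|,1)\},\qquad
W_s=\{\lambda:|\lambda-is|\le c\min(|s|,|s|^\theta)\}.
\]
Then $U_s\subset W_s$, and $|s|/2\le|\lambda|\le2|s|$ on $W_s$.

\begin{lemma}\label{lem:disc}
The functions $R$ and $R_D$ are defined and holomorphic near $U_s$ and $W_s$,
respectively. For every $x\in X$,
\begin{align*}
\|R(\lambda)x\|&\le2\|R(is)x\|,&&\lambda\in U_s,\\
\|R_D(\lambda)x\|&\le2\|R_D(is)x\|,&&\lambda\in W_s.
\end{align*}
\end{lemma}

\begin{proof}
On $\Dom(A)$ we have $P(\lambda)=P(is)(I+N)$, where
$N=(\lambda-is)R(is)(\lambda+is+B)$. For $\lambda\in U_s$,
\[
\|N\|\le c\min(|s|,1)\,M|s|^{-1}(3|s|+\|B\|)\le1/2.
\]
Since $N$ maps $X$ into $\Dom(A)$, the invertible operator $I+N$ maps $\Dom(A)$
onto itself. Hence $R(\lambda)=(I+N)^{-1}R(is)$, which gives both holomorphy
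and the estimate. The same argument applies to $P_D$ on $W_s$, with
$N=(\lambda-is)K(is)$ and $\|N\|\le cM\le1/2$.
\end{proof}

The second lemma is a standard kernel estimate.

\begin{lemma}\label{lem:fourier}
Let $n\ge1$ be an integer, and let $f\in C^\infty(\R\setminus\{0\};X)$ be
polynomially bounded. Suppose that
\begin{itemize}
\item[(a)] $\|f^{(j)}(s)\|\lesssim|s|^{n-1-j}$ for $0<|s|\le1$ and
$0\le j\le n+1$;
\item[(b)] $f^{(n)}$ and $f^{(n+1)}$ are integrable on $\{|s|\ge1\}$.
\end{itemize}
Then $\cF^{-1}f$ is continuous on $\R\setminus\{0\}$, and
$\|(\cF^{-1}f)(t)\|\lesssim|t|^{-n}$ for $t\ne0$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. For
$0<\delta\le1$ put $g_\delta(s)=\chi(s/\delta)f(s)$ and $h_\delta=f-g_\delta$.
The function $h_\delta$ vanishes for $|s|\le\delta/2$ and equals $f$ for
$|s|\ge1$. By Leibniz' rule it satisfies (a) uniformly in $\delta$. Therefore
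\[
\|g_\delta\|_{L^1}\lesssim\delta^n,\qquad
\|h_1^{(n)}\|_{L^1}<\infty,\qquad
\|h_\delta^{(n+1)}\|_{L^1}\lesssim\delta^{-1}.
\]
Since $(-it)^j\cF^{-1}h_\delta=\cF^{-1}(h_\delta^{(j)})$ in $\cS'(\R;X)$, the
distribution $\cF^{-1}f$ is a continuous function away from zero, and
\[
\|(\cF^{-1}f)(t)\|\lesssim1+|t|^{-n},\qquad
\|(\cF^{-1}f)(t)\|\lesssim\delta^n+\delta^{-1}|t|^{-n-1}.
\]
Use the first bound for $|t|\le1$, and the second with $\delta=1/|t|$ for
$|t|\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $x\in\Dom(A)$ the definitions of $R$ and $R_D$ give
\begin{equation}\label{eq:id}
\lambda^2R(\lambda)x+\lambda R(\lambda)Bx+R(\lambda)Ax=x,\qquad
\lambda K(\lambda)x+R_D(\lambda)Ax=x.
\end{equation}
Taking $\lambda=is$, we obtain $\Dom(A)\subset X_2$, and also
$\Dom(A)\subset X_D^1$ if $R_D(is)$ is bounded for $|s|\ge1$. Since
$X_D^1\subset X_D^{2-2\theta}$ for $\theta\ge1/2$, the last two sentences of
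the theorem follow.

We prove (i), (ii) and (iii) together. In these three cases let, respectively,
\[
(k,\nu)=(0,0),\quad(0,1),\quad(1,0).
\]
Put $H(\lambda)=R(\lambda)(\lambda x_0+By_0)$ and
$\Phi(\lambda)=H(\lambda)-K(\lambda)y_0$, so that $m(s)=\Phi(is)$. We check the
assumptions of Lemma~\ref{lem:fourier} for
\[
f(s)=(is)^km(s),\qquad n=k+\nu+1.
\]
Each step uses Cauchy's inequality: a holomorphic function bounded by $C$ on a
disc of radius $\varrho$ has $j$th derivative at most $j!\,C\varrho^{-j}$ in
norm at the centre.

\smallskip
\emph{Step 1: low frequencies.}
Let $0<|s|\le1$ and $\lambda\in U_s$. Since $R_D-R=\lambda^2RR_D$,
\begin{equation}\label{eq:factor}
\Phi(\lambda)=\lambda R(\lambda)x_0-\lambda^2R(\lambda)K(\lambda)y_0.
\end{equation}
By Lemma~\ref{lem:disc}, $\lambda R(\lambda)$ and $\lambda K(\lambda)$ are
uniformly bounded, and hence so is $\Phi(\lambda)$. In particular, $m$ is
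bounded on $\R\setminus\{0\}$ for all $x_0,y_0\in X$, the range $|s|\ge1$ being
covered by Hypothesis~\ref{hyp1}. If $x_0,By_0\in\Ran(A)$, then \eqref{eq:id}
shows that $R(\lambda)x_0$ and $K(\lambda)y_0=R_D(\lambda)By_0$ are uniformly
bounded, so that $\Phi(\lambda)=O(|s|)$. In all three cases, therefore,
$\lambda^k\Phi(\lambda)=O(|s|^{n-1})$ on the disc $U_s$ of radius $c|s|$.
Cauchy's inequality gives~(a).

\smallskip
\emph{Step 2: the hyperbolic term at high frequencies.}
Let $|s|\ge1$ and $\lambda\in U_s$, and put $x_1=By_0-Bx_0\in X_2$. By
\eqref{eq:id},
\[
H(\lambda)=\lambda^{-1}x_0+
\big[R(\lambda)x_1-\lambda^{-1}R(\lambda)Ax_0\big].
\]
In case (iii) we also have $x_1\in\Dom(A)$ and $x_2:=-Ax_0-Bx_1\in X_2$.
Multiplying by $\lambda$ and applying \eqref{eq:id} to $x_1$, we then get
\[
\lambda H(\lambda)=x_0+\lambda^{-1}x_1+
\big[R(\lambda)x_2-\lambda^{-1}R(\lambda)Ax_1\big].
\]
By Lemma~\ref{lem:disc}, each bracket is $O(s^{-2})$ on the disc $U_s$ of fixed
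radius $c$. Hence all its derivatives at $is$ are $O(s^{-2})$. The derivatives
of positive order of a polynomial in $\lambda^{-1}$ obey the same bound. Thus
every derivative of positive order of $(is)^kH(is)$ is integrable on
$\{|s|\ge1\}$.

\smallskip
\emph{Step 3: the parabolic term at high frequencies.}
We have
\begin{equation}\label{eq:gamma}
y_0\in X_D^\gamma\quad\text{for some }\gamma>(k+1)(1-\theta).
\end{equation}
Indeed, take $\gamma=(k+2)(1-\theta)$ if $\theta<1$. If $\theta=1$, then
$X_D^1=X$ and we take $\gamma=1$. Let $q=\lceil\gamma\rceil-1\ge0$. By the
definition of $X_D^\gamma$, there are $y_1,\dots,y_q$ with $Ay_l=By_{l+1}$ for
$0\le l<q$ and $\|K(is)y_q\|\lesssim|s|^{q-\gamma}$ for $|s|\ge1$. By
\eqref{eq:id}, $K(\lambda)y_l=\lambda^{-1}(y_l-K(\lambda)y_{l+1})$, whence
\[
\lambda^kK(\lambda)y_0=\sum_{l=0}^{q-1}(-1)^l\lambda^{k-l-1}y_l
+(-1)^q\lambda^{k-q}K(\lambda)y_q.
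\]
The sum is a polynomial in $\lambda^{-1}$, because $k\le1$. For $|s|\ge1$,
Lemma~\ref{lem:disc} shows that the last term is $O(|s|^{k-\gamma})$ on the
disc $W_s$ of radius $c|s|^\theta$. Its $j$th derivative at $is$ is therefore
$O(|s|^{k-\gamma-j\theta})$. For $j\ge k+1$ this exponent is less than $-1$, by
\eqref{eq:gamma}. Since $n\ge k+1$, this and Step~2 give~(b).

\smallskip
By Lemma~\ref{lem:fourier}, the distribution $(\cF^{-1}m)^{(k)}=\cF^{-1}f$ is
continuous away from zero and
\[
\|(\cF^{-1}m)^{(k)}(t)\|\lesssim|t|^{-k-\nu-1},\qquad t\neq0.
\]
This proves (i) and (ii). It also proves (iii), since a continuous function
with a continuous distributional derivative is of class $C^1$. \qed

\begin{remark}
The scale $X_D^\gamma$ entered only through \eqref{eq:gamma}. As
$X_D^\theta=X$, the assumption $y_0\in X_D^{2-2\theta}$ can be omitted for
$\theta>1/2$, and the assumption $y_0\in X_D^{3-3\theta}$ for $\theta>2/3$. If
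the hypotheses of (ii) and (iii) both hold, then the choice $(k,\nu)=(1,1)$
gives $\|(\cF^{-1}m)'(t)\|\lesssim|t|^{-3}$.
\hfill$\Diamond$
\end{remark}

\section{Proofs of the results on solutions}\label{sec:diff}

\subsection{Proof of Theorem~\ref{thm:sol}}

Let $w$ be the extension of $u-v$ by zero. Since $A$ is closed, taking Laplace
transforms in \eqref{eq:mild} yields
\[
P(\lambda)(\cL u)(\lambda)=\lambda x_0+By_0,\qquad
P_D(\lambda)(\cL v)(\lambda)=By_0,\qquad\operatorname{Re}\lambda>0.
\]
For $s$ in a compact subset of $\R\setminus\{0\}$ and small $\varepsilon>0$ we
have $\varepsilon+is\in U_s$, so the Fourier transform of
$e^{-\varepsilon t}w(t)$ at $s$ equals $\Phi(\varepsilon+is)$. As
$\varepsilon\to0$, this tends to $m(s)$ uniformly on the compact set, while
$e^{-\varepsilon t}w\to w$ in $\cS'(\R;X)$. Hence $\cF w-m$ is supported in
$\{0\}$, and $p=x^*(w-\cF^{-1}m)$ is a polynomial for every $x^*\in X^*$.

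Let $\varphi\in C_c^\infty(\R)$. Then $w*\varphi$ vanishes near $-\infty$.
Since $m$ is bounded, $(\cF^{-1}m)*\varphi=\cF^{-1}(m\,\cF\varphi)$ tends to
zero at $-\infty$ by the Riemann--Lebesgue lemma. So the polynomial $p*\varphi$
is zero. As $\varphi$ and $x^*$ are arbitrary, $w=\cF^{-1}m$. \qed

\subsection{Auxiliary lemmas}

We use the moment inequality: if $G$ is sectorial, then
$\|G^{1/2}z\|^2\le C\|Gz\|\,\|z\|$ for all $z\in\Dom(G)$, with $C$ independent
of $z$; see \cite[Section~6.6]{Ha}.

\begin{lemma}\label{lem:root}
Assume Hypothesis~\ref{hyp1}, and let $G=A+\omega$ be sectorial. Then
$\Dom(G^{1/2})\subset X_2$.
\end{lemma}

\begin{proof}
Let $x\in\Dom(G^{1/2})$ and $|s|\ge1$. Write $x=a+b$, where
\[
a=G(s^2+G)^{-1}x,\qquad b=s^2(s^2+G)^{-1}x.
\]
The moment inequality for $z=(s^2+G)^{-1}G^{1/2}x$ gives
$\|a\|=\|G^{1/2}z\|\lesssim|s|^{-1}$. Also $\|b\|\lesssim1$ and
$\|Ab\|=\|s^2a-\omega b\|\lesssim|s|$. Applying \eqref{eq:id} to $b$, we find
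\[
s^2\|R(is)x\|\le s^2\|R(is)a\|+\|b\|+|s|\,\|R(is)Bb\|+\|R(is)Ab\|\lesssim1.
\qedhere
\]
\end{proof}

The next lemma is contained in \cite[Theorem~1.3]{KLT}. We construct the
semigroup by the usual contour integral (see \cite[Chapter~III]{FY}), and we
follow \cite{KLT} in locating its range and bounding its norm from below. For
the slow orbit, \cite{KLT} appeals to M\"uller's theorem (see
\cite[Section~3.1]{vN}). We use instead the elementary gliding hump
construction, in the form given by Sokal \cite{So}.

\begin{lemma}\label{lem:slow}
Assume Hypothesis~\ref{hyp2} and $\Ran(B)\not\subset\Ran(A)$. If
$r:\R_+\to\R_+$ is non-increasing and tends to zero, then for some $y_0\in D_2$
the problem \emph{(PE)} has a bounded mild solution $v$ with
$\|v(t)\|\gtrsim r(t)$ for large $t$.
\end{lemma}

\begin{proof}
The definition of $K$ gives
\begin{equation}\label{eq:K}
AK(\lambda)=B(I-\lambda K(\lambda)),\qquad
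K(\lambda)-K(\mu)=(\mu-\lambda)K(\lambda)K(\mu).
\end{equation}
For $\varrho>0$ and $\psi\in(\pi/2,\phi)$, let $\Gamma$ be the boundary of
$\{|\lambda|>\varrho,\ |\arg\lambda|<\psi\}$, oriented upwards, and set
\[
\cT(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}K(\lambda)\ud\lambda,\qquad t>0.
\]
This function is smooth in operator norm and does not depend on $\varrho$ or
$\psi$. The choice $\varrho=1/t$ gives $\|\cT(t)\|\lesssim1+t^{\theta-1}$. For
$\mu>0$ choose $\varrho<\mu$. Fubini's theorem and Cauchy's formula, with the
contour closed to the right, give
\begin{equation}\label{eq:lap}
(\cL\cT)(\mu)=\frac1{2\pi i}\int_\Gamma\frac{K(\lambda)}{\mu-\lambda}
\ud\lambda=K(\mu).
\end{equation}
Let $\Gamma'$ be a second contour, with larger $\varrho$ and smaller $\psi$. By
\eqref{eq:K},
\[
\cT(t)\cT(\tau)=\frac1{(2\pi i)^2}\int_\Gamma\int_{\Gamma'}
e^{\lambda t+\mu\tau}\,\frac{K(\lambda)-K(\mu)}{\mu-\lambda}\ud\mu\ud\lambda
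=\cT(t+\tau),
\]
because
$\int_{\Gamma'}e^{\mu\tau}(\mu-\lambda)^{-1}\ud\mu=2\pi i\,e^{\lambda\tau}$ and
$\int_\Gamma e^{\lambda t}(\mu-\lambda)^{-1}\ud\lambda=0$. Since $A$ is closed
and $\int_\Gamma e^{\lambda t}\ud\lambda=0$, the first identity in \eqref{eq:K}
gives $A\cT(t)=-B\cT'(t)$. Thus $\cT(t)X\subset D_1$. Then
$\cT'(t)=\cT(t/2)\cT'(t/2)$ also maps into $D_1$, and so $\cT(t)X\subset D_2$.
Consequently, for every $y\in X$, the function $v(t)=\cT(t+1)y$ is a bounded
classical, and hence mild, solution of (PE) with $y_0=\cT(1)y\in D_2$.

Next, $\|\cT(t)\|\ge1$ for all $t>0$. Otherwise the semigroup law would make
$\|\cT(\cdot)\|$ integrable on $(0,\infty)$. By \eqref{eq:lap}, the operator
$I-\mu K(\mu)$ would be invertible for small $\mu>0$, and \eqref{eq:K} would
give $\Ran(B)\subset\Ran(A)$.

It remains to choose $y$. Take $t_j\uparrow\infty$ with $r(t_j)\le3^{-j}$ for
$j\ge1$. Put $S_j=\cT(t_{j+1}+2)$, and pick unit vectors $e_j$ with
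$\|S_je_j\|\ge\frac23\|S_j\|$. Starting from $z_0=0$, let
$z_j=z_{j-1}\pm3^{-j}e_j$. By the triangle inequality, the sign can be chosen
so that $\|S_jz_j\|\ge3^{-j}\|S_je_j\|$. The limit $y=\lim z_j$ satisfies
$\|y-z_j\|\le\frac12\,3^{-j}$, and hence
\[
\|S_jy\|\ge\big(\tfrac23-\tfrac12\big)3^{-j}\|S_j\|\ge\tfrac16\,r(t_j).
\]
For $t_j\le t\le t_{j+1}$ we have $S_jy=\cT(t_{j+1}+1-t)v(t)$ and
$r(t)\le r(t_j)$. Therefore
$r(t)\le6\sup_{\tau\ge1}\|\cT(\tau)\|\,\|v(t)\|$ for all $t\ge t_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diff}}

Take $y_0\in D_2$ and $v$ from Lemma~\ref{lem:slow}, and let $x_0\in\Dom(A)$.
Since $x_0,y_0\in\Dom(A)$, Lemma~\ref{lem:root} gives $Bx_0,By_0\in X_2$. The
second identity in \eqref{eq:id} shows that $D_1\subset X_D^1$. Hence
$D_2\subset X_D^\gamma$ for every $\gamma\le2$, and \eqref{eq:data} holds. By
Theorems~\ref{thm:main}(i) and~\ref{thm:sol},
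\[
\big|\|u(t)\|-\|v(t)\|\big|\le\|u(t)-v(t)\|\lesssim t^{-1},\qquad t>0.
\]
As $t^{-1}=o(r(t))$ and $r(t)\lesssim\|v(t)\|$ for large $t$, all the
assertions follow. \qed

\begin{remark}\label{rem:wp}
In the well-posed setting of \cite[Theorem~1.5]{KLT}, the operator
$\left[\begin{smallmatrix}0&I\\-A&-B\end{smallmatrix}\right]$ with domain
$\Dom(A)\times V$ generates a polynomially bounded $C_0$-semigroup on a phase
space $V\times X$, where $\Dom(A)\subset V\hookrightarrow X$. The orbit $(u,z)$
of $(x_0,x_1)\in\Dom(A)\times X$ satisfies
\[
u(t)=x_0+\int_0^tz(\tau)\ud\tau,\qquad
z(t)=x_1-A\int_0^tu(\tau)\ud\tau-B(u(t)-x_0).
\]
Integrating the second equation and using that $A$ is closed, we obtain the
first line of \eqref{eq:mild}. Thus $u$ is a polynomially bounded mild
solution, and Theorem~\ref{thm:diff} applies to it.
\hfill$\Diamond$
\end{remark}

\end{document}
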